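\documentclass[10pt]{amsart}
\newcommand{\la}{\lambda}
\newcommand{\setP}{\mathcal{P}}
\newcommand{\setDD}{\mathcal{DD}}
\newcommand{\setSC}{\mathcal{SC}}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hb}{\hat\beta}
\DeclareMathOperator{\tv}{tv}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[A phase transition for hook lengths]{A phase transition for hook
lengths of ordinary, doubled distinct and self-conjugate partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Stanley proved that Plancherel averages of hook-content statistics are
polynomials, and Han and Xiong extended this to doubled distinct and
self-conjugate partitions. Recently they asked how hook statistics depend on
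$\beta$ when a partition is weighted by the power $-\beta$ of its hook product.
We prove that a phase transition occurs. For $\beta<8$ the boundary of the
diagram is rough near the diagonal, and odd and even hook lengths are balanced
there. For $\beta>16\gamma_c$, where $\gamma_c$ is the critical coupling of the
inverse-square Ising chain (numerically $16\gamma_c\approx10.5$), the boundary
is flat. For large $\beta$, even hook lengths of every size are suppressed.
The same holds for doubled distinct and self-conjugate partitions, with both
thresholds halved.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $H(\la)$ be the product of the hook lengths of a partition $\la$, and let
$f_\la=|\la|!/H(\la)$. We write $\setP$, $\setSC$ and $\setDD$ for the sets of
all, self-conjugate and doubled distinct partitions. In Frobenius notation the
last two consist of the partitions $(a\,|\,a)$ and $(a+1\,|\,a)$. The identities
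\begin{equation}\label{eq:planch}
\sum_{\la\in\setP,\ |\la|=n}\frac1{H(\la)^2}=\frac1{n!},\qquad
\sum_{\la\in\setDD,\ |\la|=2m}\frac1{H(\la)}=\frac1{2^m\,m!}
\end{equation}
are limiting cases of the Nekrasov-Okounkov formula \cite{no,han} and of
P\'etr\'eolle's analogue in type $\widetilde C$ \cite{pet}. The first one
defines the Plancherel measure. Stanley \cite{stan}, proving a conjecture of
Han, showed that its averages of symmetric functions of squared hook lengths and
of contents are polynomials in $n$. Han and Xiong \cite{hx1} obtained such
results for $\setDD$ and $\setSC$.

These theorems depend on the special exponents in \eqref{eq:planch}. For
$\beta>0$ and $\setX\in\{\setP,\setSC,\setDD\}$, consider the probability measure
\begin{equation}\label{eq:beta}
\mathbb P_n(\la)\ \propto\ H(\la)^{-\beta}\qquad(\la\in\setX,\ |\la|=n),
\end{equation}
where $n$ is even if $\setX=\setDD$. For $\setX=\setP$ this is the
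$\beta$-Plancherel measure of Baik and Rains \cite{br}. When $\beta=2$, the local
structure of $\la$ is given by the discrete sine process \cite{boo}, and the
number of boxes with a given hook length is well understood \cite{buf,hx2}.
Han and Xiong \cite{hx2} raised the question of how such counts vary with
$\beta$. We show that the local structure changes qualitatively as $\beta$ grows.

The \emph{profile} of $\la$ is the function on $\Z$ given by
$$\psi(x)=|x|+2\,\#\{\text{boxes of $\la$ with content }x\}.$$
Its steps $\sigma_x=\psi(x+1)-\psi(x)$ equal $\pm1$ and form the usual binary
coding of $\la$. The boxes with hook length $h$ correspond to the integers $x$
with $\sigma_x=1$ and $\sigma_{x+h}=-1$. For $0<\delta<1/4$ let
$$W=\{2,3,\ldots,w\},\qquad w=\lfloor\delta\sqrt n\rfloor,$$
and let $\mu_{n,\delta}$ be the law of $(\sigma_{x+j})_{j\in\Z}$, where $\la$
has law $\mathbb P_n$ and $x$ is uniform in $W$. A \emph{diagonal state} is a
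weak limit point of $\mu_{n,\delta}$, taken first as $n\to\infty$ and then as
$\delta\to0$. Diagonal states exist by compactness, and they are stationary laws
on $\{\pm1\}^\Z$. For a stationary law $\mu$ put
$$v_\mu(r)=\E_\mu(\sigma_0+\cdots+\sigma_{r-1})^2,\qquad
\rho_\mu(h)=\mu(\sigma_0=1,\ \sigma_h=-1).$$
Thus $v_\mu(r)$ measures the fluctuation of the boundary over a distance $r$,
and $\rho_\mu(h)$ is the density of boxes with hook length $h$.

One of our thresholds comes from the Ising chain with weight
$\exp(\gamma\sum_{i<j}s_is_j/(i-j)^2)$, $s_i=\pm1$. Let $\gamma_c$ be its
critical coupling, and let $\tau(\gamma)=\inf_j\langle s_0s_j\rangle_\gamma$ in
the infinite-volume state with free boundary conditions. Fr\"ohlich and Spencer
\cite{fs} proved that $\gamma_c<\infty$. Finally, set
$$\hb=\kappa\beta,\qquad \kappa=1\ \text{ for }\setP,\qquad
\kappa=2\ \text{ for }\setSC\text{ and }\setDD .$$
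Here is the main theorem.

\begin{thm}\label{th:main}
Let $\mu$ be any diagonal state of the measures \eqref{eq:beta}.

{\rm(a)} If $\hb<8$, then $\sup_r v_\mu(r)=\infty$. Moreover,
$\frac1r\sum_{j<r}(-1)^j\sigma_j\to0$ almost surely.

{\rm(b)} If $\hb>16\gamma_c$, then $\sup_r v_\mu(r)<\infty$. More precisely, let
$\gamma_c<\gamma<\hb/16$. Then $\tau=\tau(\gamma)>0$, and
\begin{equation}\label{eq:flat}
v_\mu(r)\le \Delta:=\frac{2(1-\tau^2)}{\tau^3}\qquad\text{for every even }r.
\end{equation}
\end{thm}

The transition can be read off from the hook lengths.

\begin{cor}\label{th:hooks}
Let $\mu$ be any diagonal state. If $\hb<8$, then
$$\lim_{N\to\infty}\frac1N\sum_{h=1}^N(-1)^{h+1}\rho_\mu(h)=0.$$
If $\hb>16\gamma_c$, then
$$\rho_\mu(h)\le\frac\Delta4\quad(h\text{ even}),\qquad
\rho_\mu(h)\ge\frac12-\frac{3\Delta}8\quad(h\text{ odd}).$$
One can take $\Delta\to0$ as $\beta\to\infty$. Hence for large $\beta$ nearly all
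hook lengths at the diagonal are odd, uniformly in their size.
\end{cor}

Simulations give $\gamma_c\approx0.655$ \cite{lm}, a value which is not used in
the proofs. It places the transition of the $\beta$-Plancherel measure between
$8$ and about $10.5$. We expect the threshold to be exactly $\hb=8$, but we do
not prove this: the range $8\le\hb\le16\gamma_c$ is left open. We also do not
treat single positions, since diagonal states are averaged over $W$. Parts (a)
and (b) together force $\gamma_c\ge1/2$, in agreement with \cite{accn}.

Locally, \eqref{eq:beta} resembles Gaudin's lattice Coulomb gas \cite{gaudin} at
half filling. A transition for that gas has been predicted by renormalization
and numerical arguments \cite{ns,smp}, and the predicted exponent is $8$. The
closest rigorous result known to us is that of Fr\"ohlich and Zegarli\'nski
\cite{fz} for the discrete Gaussian chain. That model has no constraint on the
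steps, no limit shape and no prescribed size.

Our proof uses three known ideas. The passage to a stationary variational
problem is in the spirit of Lebl\'e and Serfaty \cite{ls}. Reflecting a height
function to obtain an Ising model is the basis of cluster methods for random
surfaces \cite{shef,cp}. What makes it decisive here is that, by parity, a
profile can meet a given level only at every second site. Part (a) is an
energy-entropy argument in the manner of Thouless \cite{th} and Simon and Sokal
\cite{ss}.

Section \ref{sec:hook} expresses hook products through a quadratic form in the
profile. Section \ref{sec:var} shows that diagonal states maximize a free
energy. Parts (b) and (a) of Theorem \ref{th:main} are proved in Sections
\ref{sec:flat} and \ref{sec:rough}, and Corollary \ref{th:hooks} in Section
\ref{sec:cor}.

\section{Hook products and profiles}\label{sec:hook}

A \emph{path} is a function $\psi$ on an interval of $\Z$ with steps $\pm1$ and
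with $\psi(x)\equiv x \pmod 2$. The profiles are exactly the paths on $\Z$ which
equal $|x|$ for large $|x|$. We write $\nabla k(x)=k(x+1)-k(x)$,
$\nabla^2k(x)=k(x+1)-2k(x)+k(x-1)$ and $\tv(k)=\sum_x|\nabla k(x)|$.

Let $V(r)=\log|r|$ for $r\ne0$, and $V(0)=-1-\log2$. For $r\ge1$ put
$J(r)=-\nabla^2V(r)$, so that
$$J(1)=1,\qquad J(r)=-\log(1-r^{-2})\quad(r\ge2).$$
The sequence $J$ decreases, and $r^{-2}\le J(r)\le2r^{-2}$. For finitely
supported $k:\Z\to\mathbb R$ define
$$Lk(x)=\sum_{y\ne x}J(|x-y|)\bigl(k(x)-k(y)\bigr),\qquad
Q(k)=\langle k,Lk\rangle=\sum_{x<y}J(y-x)\bigl(k(x)-k(y)\bigr)^2 .$$
Since $\sum_r\nabla^2V(r)=0$, we have $Lk=V*\nabla^2k$. The Fourier multiplier
of $L$ is comparable to $|\theta|$ on $[-\pi,\pi]$. By the Cauchy-Schwarz
inequality,
\begin{equation}\label{eq:osc}
|k(x)-k(y)|^2\le C\,Q(k)\log(2+|x-y|).
\end{equation}
The sum $\sum_x(k(x+r)-k(x))^2$ is at most $2r\|k\|_\infty\tv(k)$, and also at
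most $4\|k\|_2^2$. The geometric mean of these bounds gives
\begin{equation}\label{eq:tv}
Q(k)\le C\bigl(\|k\|_\infty\tv(k)\bigr)^{1/2}\|k\|_2 .
\end{equation}

Below, ``bounded'' means bounded independently of $n$ and $\la$, and all error
terms are uniform in $\la$. We call $k$ \emph{negligible} if it is bounded, is
supported in $|x|\le C\sqrt n$, and has $\tv(k)=o(\sqrt n)$. Then
$Q(k)=o(\sqrt n)$ by \eqref{eq:tv}. So adding $k$ to a function with
$Q=O(\sqrt n)$ changes $Q$ by $o(\sqrt n)$.

Let $\Omega(t)=\frac2\pi\bigl(t\arcsin\frac t2+\sqrt{4-t^2}\bigr)$ for $|t|\le2$,
and $\Omega(t)=|t|$ otherwise, be the Plancherel limit shape. Note that
$|\Omega'(t)|\le|t|/2$. Put
$$\omega(x)=\sqrt n\,\Omega(x/\sqrt n),\qquad u=\psi-\omega .$$

\begin{lem}\label{th:quad}
Let $\la,\la^*$ have profiles $\psi$ and $\psi+k$, where $k$ is bounded and
supported in $[-\sqrt n,\sqrt n]$. Then
$$\log\frac{H(\la^*)}{H(\la)}=\frac{Q(u+k)-Q(u)}8
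+\frac{|\la^*|-|\la|}2\log n+o(\sqrt n).$$
\end{lem}

\begin{proof}
Let $x_i$ and $y_j$ be the contents of the addable and removable boxes of $\la$.
Then $\nabla^2\psi=2\sum\delta_{x_i}-2\sum\delta_{y_j}$. Adding the box of
content $x_i$ multiplies $H$ by $\prod_{j\ne i}|x_i-x_j|/\prod_j|x_i-y_j|$ (see
\cite{kerov}). The logarithm of this factor is
$\frac12(V*\nabla^2\psi)(x_i)-V(0)$. Hence
$$\log\frac{H(\la^*)}{H(\la)}=\frac14\langle k,V*\nabla^2\psi\rangle+\frac18Q(k)$$
holds for $k=2\delta_{x_i}$. The right side is additive under successive changes
of the profile, because $V*\nabla^2k=Lk$. So the formula holds for any two
partitions.

Now $V*\nabla^2\psi=Lu+V*\nabla^2\omega$ and $\sum_xk(x)=2(|\la^*|-|\la|)$. It
remains to check that $V*\nabla^2\omega=\log n+o(1)$ uniformly on
$[-\sqrt n,\sqrt n]$. We have $\nabla^2\omega(y)=\int(1-|s-y|)_+\,\omega''(s)\,ds$,
and $\omega''$ is twice the arcsine density on $[-2\sqrt n,2\sqrt n]$. This
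density is $O(n^{-1/2})$ for $|s|\le\frac32\sqrt n$. Separating the terms with
$|x-y|\le n^{1/4}$, we obtain
$$(V*\nabla^2\omega)(x)=\int\log|x-s|\,\omega''(s)\,ds+o(1).$$
The integral equals $\log n$, since the arcsine law on $[-2a,2a]$ has
logarithmic potential $\log a$ on its support.
\end{proof}

\begin{lem}\label{th:large}
For all large $n$ (even, if $\setX=\setDD$), the set $\setX$ contains a partition
of $n$ with $\log H(\la)\le\frac12\log n!+C\sqrt n$.
\end{lem}

\begin{proof}
There are at most $e^{3\sqrt n}$ partitions of $n$. For $\setP$ and $\setDD$ the
claim therefore follows from \eqref{eq:planch} and Stirling's formula.

For $\setSC$, recall that the weights $2^mm!/H(\la)$ on $\setDD$ are the
marginals of the shifted Plancherel growth process, which adds one box to the
underlying strict partition at each step (see \cite[Section 2]{hx1}). At time
$m$ the current partition has weight less than $e^{-4\sqrt m}$ with probability
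at most $e^{-\sqrt m}$. So some trajectory satisfies
$\log H\le\frac12\log(2m)!+C\sqrt n$ for all $n/3\le m\le n$.

Write its terms as $(a+1\,|\,a)$, with Frobenius rank $\ell$. The hook formula in
Frobenius coordinates gives
$$\frac{H(a+1\,|\,a)}{H(a\,|\,a)}
=\prod_i(a_i+1)\prod_{i,j}\frac{a_i+a_j+2}{a_i+a_j+1}
\ge\ell!\ge(2m)^{\ell/2}e^{-\sqrt{2m}} .$$
Thus $(a\,|\,a)$, of size $2m-\ell$, satisfies
$\log H\le\frac12\log(2m-\ell)!+C\sqrt n$. These sizes grow by $1$ or $2$ at each
step, so one of them is $n-2$ or $n-3$. Correct the parity by adding or removing
a diagonal box, and then lengthen the first row and the first column equally.
Each of these $O(1)$ boxes changes $\log H$ by $O(\log n)$.
\end{proof}

Let $A_n$ be the set of $\la\in\setX$ of size $n$ with
$f_\la^2\ge n!\,e^{-C_1\sqrt n}$. By Lemma \ref{th:large}, we can fix $C_1$,
depending on $\beta$, such that $\mathbb P_n(A_n)\to1$.

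\begin{lem}\label{th:apriori}
If $\la\in A_n$, then $Q(u)\le C\sqrt n$, and
\begin{equation}\label{eq:slope}
|\psi(x)-\psi(y)|\le\tfrac12|x-y|+Cn^{1/4}\log n\qquad(|x|,|y|\le\sqrt n).
\end{equation}
\end{lem}

\begin{proof}
Extend $\psi$ to $\mathbb R$ by linear interpolation, so that $u$ is
$2$-Lipschitz on $\mathbb R$. The hook integral formula of Vershik and Kerov
(\cite{vk}, see also \cite{buf}) implies, with absolute constants $c,C>0$,
$$-\log\frac{f_\la^2}{n!}\ \ge\
c\iint\Bigl(\frac{u(s)-u(t)}{s-t}\Bigr)^2ds\,dt-C\log n .$$
The double integral is therefore $O(\sqrt n)$. Next,
$f_\la\le\binom n{\la_1}\sqrt{(n-\la_1)!}$ gives
$f_\la^2/n!\le(e^2n/\la_1^2)^{\la_1}$, and the same holds for the first column.
So $u$ is supported in $|x|\le C\sqrt n$.

For integers $x<y$, $s\in[x,x+1]$ and $t\in[y,y+1]$ we have
$|u(x)-u(y)|\le|u(s)-u(t)|+4$. Summing over the pairs that meet the support, we
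get $Q(u)\le C\sqrt n$. Then \eqref{eq:slope} follows from \eqref{eq:osc}.
\end{proof}

Let $\la\in A_n$, and let $k$ be a bounded function supported in $[2,\sqrt n]$
such that $\psi+k$ is a path. We define $\la^k$ by its profile, which is
$$\psi(x)+k(x),\qquad\psi(x)+k(x)+k(-x),\qquad\psi(x)+k(x)+k(1-x)$$
for $\setP$, $\setSC$, $\setDD$ respectively. A partition is self-conjugate
(resp.\ doubled distinct) exactly when its contents are symmetric under
$x\mapsto-x$ (resp.\ $x\mapsto1-x$). Hence $\la^k\in\setX$.

\begin{lem}\label{th:mirror}
With this notation,
$$\log\frac{H(\la^k)}{H(\la)}=\frac\kappa8\bigl(Q(u+k)-Q(u)\bigr)
+\frac{|\la^k|-n}2\log n+o(\sqrt n).$$
\end{lem}

\begin{proof}
For $\setP$ this is Lemma \ref{th:quad}. Otherwise let a prime denote the
relevant reflection. Then $u'-u$ is zero for $\setSC$, and it is negligible for
$\setDD$. Also $\langle k,Lk'\rangle=O(\log n)$, since $k$ and $k'$ are bounded
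and supported in disjoint intervals. Therefore
$$Q(u+k+k')-Q(u)=2\bigl(Q(u+k)-Q(u)\bigr)+o(\sqrt n),$$
and Lemma \ref{th:quad} applies.
\end{proof}

\section{The variational principle at the diagonal}\label{sec:var}

Let $S$ denote Shannon entropy. For a law $\nu$ on $\{\pm1\}^\Z$, let $S_K(\nu)$
be the entropy of $(\sigma_0,\ldots,\sigma_{K-1})$. For stationary $\nu$ put
$$s(\nu)=\lim_K\frac{S_K(\nu)}K=\inf_K\frac{S_K(\nu)}K,\qquad
e(\nu)=\sum_{r\ge1}J(r)v_\nu(r),\qquad
\F(\nu)=s(\nu)-\frac\hb8\,e(\nu).$$
The functional $\F$ is affine, and it is finite for the alternating sequence
with a random phase. We shall use a standard consequence of the subadditivity
and concavity of entropy. If $\bar\nu$ is the average of the shifts of a law
over an interval of $N$ positions, then
\begin{equation}\label{eq:sub}
S(\text{the $N$ steps in that interval})\le\frac NK\,S_K(\bar\nu)+2K .
\end{equation}

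\begin{thm}\label{th:var}
Every diagonal state maximizes $\F$ over all stationary laws.
\end{thm}

To prove this, we replace the fine structure of $\psi$ in $W$ by pieces of a
competing law, while keeping its coarse structure. The pieces come from the next
lemma.

\begin{lem}\label{th:cell}
Let $\nu$ be stationary with $e(\nu)<\infty$, and let $\varepsilon>0$. There
exist an even integer $R$ and a random function $\xi$ with the following
properties. It is a path on $[0,R]$, it vanishes for $x\le0$ and $x\ge R$, it has
the same law as $-\xi$, and
$$S(\xi)-\frac\hb8\,\E\,Q(\xi)\ge R\bigl(\F(\nu)-\varepsilon\bigr).$$
\end{lem}

\begin{proof}
Write $v=v_\nu$. Since $\sum v(r)/r^2<\infty$, Kronecker's lemma gives
$\sum_{r\le N}v(r)/r=o(N)$. For the same reason $v(N)\log N=o(N)$ along some
sequence of even $N$, to which we restrict ourselves. Fix a small $\alpha>0$ and
let $R=N+2\lceil\alpha N\rceil$.

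Let $\psi$ be the path with steps of law $\nu$ and $\psi(0)=0$. If
$|\psi(N)|\le R-N$, let $\xi$ follow $\psi$ on $[0,N]$, then go straight to $0$,
and then alternate between $0$ and $1$ until $R$. Otherwise let $\xi$ alternate
between $0$ and $1$ on all of $[0,R]$. The second case has probability $o(1)$.
Thus $S(\xi)\ge Ns(\nu)-o(N)$, and the second case contributes $o(N)$ to
$\E\,Q(\xi)$.

In the first case, the pairs inside $[0,N]$ contribute at most $Ne(\nu)$. For
$y>N$ we have $|\xi(y)-\xi(N)|\le|\psi(N)|+1$. So the pairs with exactly one
point in $[0,N]$ contribute at most
$$C\sum_{r\le N}\frac{v(r)}r+C\bigl(v(N)+1\bigr)\log N=o(N).$$
The remaining pairs contribute at most $C(v(N)+1)$ from the straight part and
$C(R-N)$ from the alternating part. Hence
$\E\,Q(\xi)\le Ne(\nu)+C\alpha N+o(N)$.

Take $\alpha$ small and $N$ large. Finally multiply $\xi$ by an independent
random sign, which does not decrease the entropy.
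\end{proof}

\begin{proof}[Proof of Theorem \ref{th:var}]
Fix $\nu,\varepsilon,R,\xi$ as in Lemma \ref{th:cell}, an integer $K$, and
$\delta$. The constants $C$, $C_R$, $C_K$ below do not depend on $\delta$, whereas
the bounds implied by ``bounded'', $O(\cdot)$ and $o(\cdot)$ may. Let $\la$ have
the law $\mathbb P_n$ conditioned on $A_n$. This changes $\mu_{n,\delta}$ by
$o(1)$ in total variation.

Let $Z_n$ be the normalizing sum in \eqref{eq:beta}. Every random partition
$\la^*\in\setX$ of size $n$ satisfies $S(\la^*)-\beta\,\E\log H(\la^*)\le\log Z_n$.
For $\la$ itself the left side equals $\log Z_n+\log\mathbb P_n(A_n)$. Therefore
\begin{equation}\label{eq:gibbs}
S(\la^*)-S(\la)\le\beta\,\E\log\frac{H(\la^*)}{H(\la)}+o(1).
\end{equation}
We now construct a suitable $\la^*$.

\smallskip
\emph{Step 1: choice of a scale.} Let $\varphi$ be the uniform distribution on
$\{-M,\ldots,M\}$, and let $\bar u=\varphi*u$. Put
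$$\eta_M=\E\int_{-\pi}^\pi|\theta|\,|\hat u(\theta)|^2
\min\Bigl(M|\theta|,\frac1{M|\theta|}\Bigr)d\theta .$$
By Lemma \ref{th:apriori}, the sum of $\eta_M$ over all powers of two is at most
$C\sqrt n$. So one of the first $\lceil\delta^{-4}\rceil$ powers of two satisfies
$\eta_M\le C\delta^4\sqrt n$. We fix this $M$, which is bounded and not random.
We have $|1-\hat\varphi|\le C\min(1,M|\theta|)$ and
$|\hat\varphi|\le C\min(1,1/(M|\theta|))$. Hence
\begin{equation}\label{eq:scale}
\E\|u-\bar u\|_2^2\le CM\delta^3|W|,\qquad
\E\|L\bar u\|_2^2+\E\|\nabla\bar u\|_2^2\le\frac{C\delta^3|W|}M .
\end{equation}

Let $\tilde u$ equal $\bar u$ on $W$ and $u$ elsewhere. Since $|u-\bar u|\le2M$,
every bounded $k$ supported in $W$ satisfies
\begin{equation}\label{eq:cross}
\langle k,L\tilde u\rangle=\langle k,L\bar u\rangle+O(\log n).
\end{equation}
Apply this to $k=u-\tilde u$. By \eqref{eq:scale} and the Cauchy-Schwarz
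inequality,
$$\E\,Q(u)\ge\E\,Q(\tilde u)+\E\,Q(u-\tilde u)-C\delta^3|W|-o(\sqrt n).$$

The function $g=\varphi*\psi$ is $1$-Lipschitz, and $|g-\psi|\le M$. On $W$ we
have $g=\omega+\bar u+O(n^{-1/2})$, and this error term is negligible. Let
$\Theta$ be the total variation of $g$ on $W$. From $|\omega'|\le\delta$ near $W$
and \eqref{eq:scale} we get $\E\,\Theta\le C\delta|W|$.

In $Q(u-\tilde u)$ keep only the pairs in $W$ at distance at most $K$. On $W$ the
function $u-\tilde u$ equals $\psi-g$ up to the error just mentioned, and
discarding $g$ costs at most $C_K\Theta$. Writing $v_{n,\delta}$ for $v_\mu$ with
$\mu=\mu_{n,\delta}$, we obtain
\begin{equation}\label{eq:old}
\E\,Q(u)\ge\E\,Q(\tilde u)+|W|\sum_{r\le K}J(r)v_{n,\delta}(r)
-C_K\delta|W|-o(\sqrt n).
\end{equation}

\smallskip
\emph{Step 2: a baseline.} We define an integer function $G$ on $W$ from left to
right. Let $G(2)$ be an even integer nearest to $g(2)$. Suppose that $G$ is
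defined up to $x<w$.
\begin{itemize}
\item If $|G(x)-g(x)|<1$ and $x+R\le w$, keep $G$ constant on $[x,x+R]$, and call
this interval a \emph{cell}.
\item Otherwise let $G$ make one unit step towards $g(x)$, upwards in case of
equality.
\end{itemize}
Then $|G-g|\le R+1$ on $W$. Except at the last $R$ positions, each unit step
reduces the distance to the current value of $g$ by one. So there are at most
$\Theta+R+1$ unit steps, and the number $m$ of cells satisfies
\begin{equation}\label{eq:m}
|W|-\Theta-R-2\le mR\le|W| .
\end{equation}
The function $d=(G-g)1_W$ has $\|d\|_\infty\le R+1$ and
$\tv(d)\le2\Theta+C_R$. By \eqref{eq:tv}, \eqref{eq:scale} and \eqref{eq:cross},
$$\E\,Q(\tilde u+d)\le\E\,Q(\tilde u)+C_R\sqrt\delta\,|W|+o(\sqrt n).$$

\smallskip
\emph{Step 3: filling the cells.} Let $\xi_1,\ldots,\xi_m$ be copies of $\xi$,
independent of each other and of $\la$, translated to the cells. Define
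$\psi_1=G+\sum\xi_i$ on $W$, and $\psi_1=\psi$ elsewhere. Then $\psi_1$ is a path
on $W$, and $\psi_1-\psi$ is bounded. Up to a negligible function,
$\psi_1-\omega=\tilde u+d+\sum\xi_i$. The $\xi_i$ are independent and centered, so
all cross terms involving them have mean zero. Hence
\begin{equation}\label{eq:new}
\E\,Q(\psi_1-\omega)\le\E\,Q(\tilde u)+\E m\cdot\E\,Q(\xi)
+C_R\sqrt\delta\,|W|+o(\sqrt n).
\end{equation}

\smallskip
\emph{Step 4: repairing the ends and the size.} Let $\psi^+$ and $\psi^-$ be the
highest and lowest paths on $W$ that agree with $\psi$ at $2$ and $w$. On $W$
replace $\psi_1$ by $\max(\psi^-,\min(\psi^+,\psi_1))$. The result is a path on
$\Z$. The change is bounded, because $\psi^-\le\psi\le\psi^+$. It occurs only where
$\psi$ is at bounded distance from $\psi^+$ or $\psi^-$. By \eqref{eq:slope}, such
points lie within $n^{1/3}$ of the ends of $W$.

The size is now $n+O(\sqrt n)$, and we correct it inside $[\sqrt n/2,\sqrt n]$. By
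\eqref{eq:slope}, every subinterval of length $n^{1/3}$ contains steps of both
signs, and this stays true after a bounded change of the path. Exchanging two
opposite steps at positions $x<y$ changes the path by $\pm2$ on $(x,y]$. We can
choose the sign freely, and we can prescribe $y-x\le\sqrt n/4$ up to an error
$2n^{1/3}$. After a bounded number of exchanges we reach a path $\psi+k$ with
$$n-O(n^{1/3})\le|\la^k|\le n .$$
The function $\psi+k-\psi_1$ is bounded and has $O(n^{1/3})$ jumps, so it is
negligible.

Finally, obtain $\la^*$ by adding the missing boxes to the first row of $\la^k$.
For $\setSC$ and $\setDD$ their number is even, and we share them equally between
the first row and the first column. Each box multiplies $H$ by at most $n$. Lemma
\ref{th:mirror}, together with \eqref{eq:old} and \eqref{eq:new}, gives
\begin{equation}\label{eq:energy}
\beta\,\E\log\frac{H(\la^*)}{H(\la)}\le
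\frac\hb8\Bigl(\E m\cdot\E\,Q(\xi)-|W|\sum_{r\le K}J(r)v_{n,\delta}(r)\Bigr)
+C_{R,K}\sqrt\delta\,|W|+o(\sqrt n).
\end{equation}

\smallskip
\emph{Step 5: entropy.} Let $I=\Z$ for $\setP$, and $I=\Z_{\ge0}$ otherwise, so
that a member of $\setX$ is determined by its profile on $I$. Let $Y$ be the
restriction of $\psi$ to $I\setminus W$. By \eqref{eq:sub},
$$S(\la)\le S(Y)+\frac{|W|}K\,S_K(\mu_{n,\delta})+o(\sqrt n).$$
There are only $\exp(O(n^{1/3}\log n))$ possible repairs in Step 4. The repairs
and $\la^*$ together determine $\psi_1|_I$. Consequently
$$S(\la^*)+o(\sqrt n)\ge S(\psi_1|_I)\ge S(Y)+S(\psi_1|_W\mid\la)
=S(Y)+\E m\cdot S(\xi).$$
Insert these two bounds and \eqref{eq:energy} into \eqref{eq:gibbs}. With
\eqref{eq:m} and Lemma \ref{th:cell}, we find
$$\frac{S_K(\mu_{n,\delta})}K-\frac\hb8\sum_{r\le K}J(r)v_{n,\delta}(r)
\ \ge\ \F(\nu)-\varepsilon-C_{R,K}\sqrt\delta-o(1).$$
Let $n\to\infty$ and then $\delta\to0$ along the sequences defining a diagonal
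state $\mu$. Then let $K\to\infty$ and $\varepsilon\to0$. This gives
$\F(\mu)\ge\F(\nu)$.
\end{proof}

\section{The flat phase}\label{sec:flat}

We need the following facts about the Ising model.

(I1) In a ferromagnetic Ising model without external field, the correlations
$\langle s_is_j\rangle$ are nondecreasing in all couplings \cite{ks}. In
particular, free-boundary correlations increase with the volume.

(I2) For the inverse-square chain, the spontaneous magnetization $M(\gamma)$ is
positive for large $\gamma$ and tends to $1$ as $\gamma\to\infty$, by the Peierls
estimate of \cite{fs}. By definition, $\gamma_c=\inf\{\gamma:M(\gamma)>0\}$.

(I3) For all but countably many $\gamma$, the free and plus states have the same
two-point function \cite{leb}, and the latter is at least $M(\gamma)^2$.

Together these show that $\tau(\gamma)>0$ for $\gamma>\gamma_c$, and that
$\tau(\gamma)\to1$ as $\gamma\to\infty$.

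Fix $\gamma_c<\gamma<\hb/16$ and an even integer $\ell\ge2$. For $t>0$ put
$$K_r=\frac\hb8J(r)-t\,1_{r=\ell}.$$
Since $J(r)\ge r^{-2}$, we can take $t$ so small that
\begin{equation}\label{eq:K}
2K_{2j}\ge\gamma/j^2\qquad(j\ge1).
\end{equation}
Give the steps of a path on $[0,N]$ the law $P_N$ proportional to
$$\exp\Bigl(-\sum_{0\le y<z\le N}K_{z-y}\bigl(\psi(z)-\psi(y)\bigr)^2\Bigr).$$
Let $\nu_t$ be a limit point, as $N\to\infty$, of $P_N$ seen from a uniformly
chosen position. It is stationary.

\begin{lem}\label{th:tilt}
If $\mu$ maximizes $\F$, then $v_\mu(\ell)\le v_{\nu_t}(\ell)$.
\end{lem}

\begin{proof}
Put $\F_t(\nu)=s(\nu)-\sum_rK_rv_\nu(r)=\F(\nu)+t\,v_\nu(\ell)$, and let $Z$ be the
normalizing sum of $P_N$. All $K_r$ are nonnegative, so the Gibbs inequality gives
$N\F_t(\nu)\le\log Z$ for every stationary $\nu$.

On the other hand, $\log Z$ is the entropy of $P_N$ minus its mean energy. Apply
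\eqref{eq:sub}, and keep only the terms $r\le K$ of the energy. Letting
$N\to\infty$ and then $K\to\infty$, we get $\limsup N^{-1}\log Z\le\F_t(\nu_t)$
along the chosen subsequence.

Thus $\F_t(\mu)\le\F_t(\nu_t)$. Since $\F(\mu)\ge\F(\nu_t)$, the claim follows.
\end{proof}

\begin{lem}\label{th:reflect}
Let $p_j=\nu_t(\sigma_0+\cdots+\sigma_{\ell-1}=2j)$ and $q=(1-\tau)/(1+\tau)$,
where $\tau=\tau(\gamma)$. Then $p_{-j}=p_j$ and $p_{j+1}\le q\,p_j$ for all
$j\ge0$.
\end{lem}

\begin{proof}
The symmetry comes from $\sigma\mapsto-\sigma$. Work under $P_N$. Fix $x$ with
$0\le x\le N-\ell$, and measure heights from $\psi(x)$. Put $c=2j+1$, and
condition on all the numbers
$$a_z=|\psi(z)-\psi(x)-c|\qquad(0\le z\le N).$$
What remains random are the signs $s_z$ of $\psi(z)-\psi(x)-c$ at the sites with
$a_z>0$. The only constraints are that $s_x=-1$, and that $s_z=s_{z+1}$ whenever
$a_z$ and $a_{z+1}$ are both positive. We have
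$$\bigl(\psi(y)-\psi(z)\bigr)^2=a_y^2+a_z^2-2a_ya_zs_ys_z .$$
So the signs form a ferromagnetic Ising model with couplings $2K_{|y-z|}a_ya_z$
and some infinite couplings, conditioned on $s_x=-1$. By the spin-flip symmetry,
this conditioning does not affect the law of $s_xs_{x+\ell}$.

If $z\equiv x\pmod2$, then $a_z$ is odd, so $a_z\ge1$. By \eqref{eq:K}, the
couplings among these sites are at least those of the inverse-square chain with
parameter $\gamma$, \emph{whatever the values $a_z$ are}. By (I1),
$$\E(s_xs_{x+\ell}\mid a)\ge\tau',$$
where $\tau'$ is the free-boundary correlation at distance $\ell/2$ in the
corresponding finite chain. It does not depend on $a$, and $\tau'\ge\tau-o(1)$ as
the distance from $x$ to both ends tends to infinity.

On the event $a_{x+\ell}=1$, the increment $\psi(x+\ell)-\psi(x)$ equals $2j$ if
$s_{x+\ell}=s_x$, and $2j+2$ otherwise. Hence the probability of $2j+2$ is at most
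$(1-\tau')/(1+\tau')$ times that of $2j$. Average over $x$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
By Theorem \ref{th:var} and Lemmas \ref{th:tilt} and \ref{th:reflect}, every even
$\ell$ satisfies
$$v_\mu(\ell)\le8\sum_{j\ge1}j^2q^j=\frac{8q(1+q)}{(1-q)^3}
=\frac{2(1-\tau^2)}{\tau^3}.$$
For odd $r$ use $\sqrt{v_\mu(r)}\le\sqrt{v_\mu(r-1)}+1$.
\end{proof}

\section{The rough phase}\label{sec:rough}

Let $T$ be the shift, and let $\mu$ be stationary. By the ergodic theorem for
$T^2$, the limit
$$\mathsf m=\lim_{r\to\infty}\frac1r\sum_{0\le j<r}(-1)^j\sigma_j$$
exists almost surely, and the averages to the left have the same limit. Also
$\mathsf m\circ T=-\mathsf m$. In view of Theorem \ref{th:var}, the next result
implies Theorem \ref{th:main}(a).

\begin{thm}\label{th:rough}
Let $\hb<8$, and let $\mu$ maximize $\F$. Then $\sup_rv_\mu(r)=\infty$, and
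$\mathsf m=0$ almost surely.
\end{thm}

\begin{proof}
Suppose not. We shall increase $\F$ by inserting extra steps at random places.
Let $\psi$ be the path with steps $\sigma$ and $\psi(0)=0$. There are two cases.

\emph{Case} (F): $v_\mu$ is bounded. Let $X$ be a weak limit point in $L^2$ of
$-\frac1N\sum_{r\le N}\psi(r)$. Then $X\circ T-X=\sigma_0$. Subtracting an
invariant function, we may assume that the ergodic averages of $X$ tend to $0$.
Put $X_j=X\circ T^j=X_0+\psi(j)$. We call $x$ \emph{regular} if, for all
$r\ge r_0$, the averages of $X_j$ over $[x,x+r)$ and over $[x-r,x)$ lie in
$[-\frac1{10},\frac1{10}]$.

\emph{Case} (N): $\mu(\mathsf m\ne0)>0$. Since $\F$ is affine, conditioning on
this invariant event gives another maximizer. So we may assume that
$\mathsf m\ne0$ almost surely. We call $x$ \emph{regular} if, for all $r\ge r_0$,
the averages of $(-1)^j\sigma_j$ over the same two intervals have the sign of
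$\mathsf m$.

In both cases, the probability $p$ that a given $x$ is not regular tends to $0$ as
$r_0\to\infty$. Fix $r_0$ such that $2-4p>\hb/4$. From now on $C$ does not depend
on the large integer $N$.

Cut $\sigma$ into blocks of $2N$ steps. In each block choose independently a
uniform position $a$ in the first half, a uniform position $b$ in the second half,
and a uniform sign $\epsilon$. Insert a step $\epsilon$ before $\sigma_a$ and a
step $-\epsilon$ before $\sigma_b$. The new sequence has blocks of length $2N+2$,
and a uniform shift turns it into a stationary law $\tilde\mu$.

\smallskip
\emph{Entropy.} Consider the block starting at $0$. As side information take the
sign $\epsilon$, the indicator that $a$ and $b$ are both regular, and either
$\lfloor10X_0\rfloor$ in case (F) or the sign of $\mathsf m$ in case (N). Its
entropy is at most $C$, because $X\in L^2$.

We claim that, when $a$ and $b$ are regular, the new block and the side
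information determine each of them to within $r_0$. Suppose that $(\sigma,a,b)$
and $(\sigma',a',b')$ give the same data, and that $r=a'-a-1\ge r_0$. The steps of
the new block with indices in $[a+1,a')$ are those of $\sigma$ on $[a,a+r)$. They
are also those of $\sigma'$ on $[a'-r,a')$.

In case (N), the indices in these two descriptions differ by one. So the
alternating sum of these steps has both the sign of $-\mathsf m$ and the sign of
$\mathsf m$, which is impossible.

In case (F), the average height of the new path on $[a+1,a')$ is within
$\frac1{10}$ of $\epsilon-X_0$, and also within $\frac1{10}$ of $-X'_0$. This is
impossible, since $|X_0-X_0'|\le\frac1{10}$.

The same argument, applied to the indices in $[b+2,b'+1)$, excludes
$b'-b-1\ge r_0$. This proves the claim.

Hence the conditional entropy of $(a,b)$ given the new block is at most
$C+4p\log N$. The new sequence and all the pairs $(a,b)$ together determine
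$\sigma$. Therefore
\begin{equation}\label{eq:gain}
(2N+2)\,s(\tilde\mu)\ge2N\,s(\mu)+(2-4p)\log N-C .
\end{equation}

\smallskip
\emph{Energy.} The new path equals $\hat\psi+\sum_i\epsilon_i1_{I_i}$. Here
$\hat\psi$ is $\psi$ with the sites $a$ and $b$ of each block duplicated, and
$I_i$ is the interval between the two inserted steps of block $i$. The signs
$\epsilon_i$ are independent and centered, so all cross terms have mean zero. Each
interval contributes
$$Q(1_{I_i})=2\sum_{r\ge1}J(r)\min(r,|I_i|)\le2\log N+C .$$
In $\hat\psi$ the distances between original sites have not decreased, and $J$ is
decreasing. So the pairs of original sites contribute at most $2Ne(\mu)$ per
block. The positions $a$ and $b$ are independent of $\sigma$, so the pairs
containing a duplicate contribute at most $Ce(\mu)$ per block. Thus
\begin{equation}\label{eq:cost}
(2N+2)\,e(\tilde\mu)\le2N\,e(\mu)+2\log N+C .
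\end{equation}

By \eqref{eq:gain} and \eqref{eq:cost},
$$(2N+2)\bigl(\F(\tilde\mu)-\F(\mu)\bigr)\ge
\Bigl(2-4p-\frac\hb4\Bigr)\log N-C .$$
The right side is positive for large $N$. This contradicts the maximality of
$\mu$.
\end{proof}

\section{Odd and even hook lengths}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{th:hooks}]
By stationarity, the pair $(\sigma_0,\sigma_h)$ takes the values $(1,-1)$ and
$(-1,1)$ with equal probability. Hence
$$\rho_\mu(h)=\tfrac12\,\mu(\sigma_0\ne\sigma_h)
=\tfrac14\bigl(1-\E_\mu\sigma_0\sigma_h\bigr).$$
It follows that
$\frac1N\sum_{h\le N}(-1)^{h+1}\rho_\mu(h)\to\frac14\E_\mu(\sigma_0\mathsf m)$.
This limit is zero when $\hb<8$, by Theorem \ref{th:main}(a).

Now let $\hb>16\gamma_c$. For even $h$ the increment $\psi(h)-\psi(0)$ is even. By
\eqref{eq:flat}, it is nonzero with probability at most $\Delta/4$. If
$\sigma_0\ne\sigma_h$, then $\psi(h)\ne\psi(0)$ or $\psi(h+1)\ne\psi(1)$.
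Therefore $\mu(\sigma_0\ne\sigma_h)\le\Delta/2$, and $\rho_\mu(h)\le\Delta/4$.

For odd $h$ we have
$$\mu(\sigma_0=\sigma_h)\le\mu(\sigma_0=\sigma_1)+\mu(\sigma_1\ne\sigma_h)
\le\frac\Delta4+\frac\Delta2 ,$$
which gives $\rho_\mu(h)\ge\frac12-\frac38\Delta$. Finally, take $\gamma=\hb/17$
for large $\beta$. Then $\tau(\gamma)\to1$, and so $\Delta\to0$.
\end{proof}

\end{document}
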